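# Entire solutions with finitely many nodal domains in the planar multi-phase obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Silva, Savin and Shahgholian classified the entire planar minimizers of the multi-phase obstacle problem under four hypotheses: three phases, connectedness, pairwise contact and polynomial growth. We classify all entire minimizers with finitely many nodal domains, for any number of phases and with no other hypothesis. Finiteness is equivalent to polynomial growth. Each superquadratic solution has a unique blow-down, with $k\ge4$ sectors. It grows like $r^{k/2}$ if $k\ge5$ and like $r^2\log r$ if $k=4$. Every such blow-down occurs, and the solutions having it form a space homeomorphic to $\mathbb R^k$.

## 1. Introduction

Let $\Sigma\subset\mathbb R^N$ be the union of the nonnegative coordinate axes, and fix constants $F=(f^1,\dots,f^N)$ with $f^i>0$. An *entire solution* is a map $U=(u^1,\dots,u^N)\in H^1_{\rm loc}(\mathbb R^2;\Sigma)$ that minimizes
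$$\int \tfrac12|\nabla U|^2+F\cdot U$$
in every disc, among $\Sigma$-valued maps with the same boundary values. Its *phases* are the sets $\{u^i>0\}$. Its *nodal domains* are the components of $\{U\neq0\}$, and a nodal domain contained in $\{u^i>0\}$ has *label* $i$. Put $M(r)=\max_{\overline B_r}|U|$.

### Previous results

The best classification known to me is the following.

**Theorem** (De Silva–Savin–Shahgholian [DSS, Theorem 1.3]). *Let $N=3$. Suppose that an entire solution has polynomial growth, that its three phases are connected, and that their boundaries intersect pairwise. Then, up to a rigid motion, it belongs to a one-parameter family $U^F_t$, $t\in\mathbb R$, of solutions with quadratic growth.*

Remark 3.9 of [DSS] also mentions examples with $N\ge5$ phases and growth $r^{N/2}$, without classifying them.

One-phase solutions were classified by Sakai [Sa]; see [EFW] for higher dimensions. Two-phase solutions with quadratic growth both at infinity and at a two-phase point were classified in [SUW]. There are related parametrizations for harmonic maps to trees, which is the case $F=0$ [GW], and for the thin obstacle problem [FY].

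### New results

A *word of length $k$* is a $k$-periodic sequence $w=(w_a)_{a\in\mathbb Z}$ in $\{1,\dots,N\}$ with $w_a\ne w_{a+1}$. We always write $m=k/2$. Define
$$K_w=r^m|\sin m\theta|\,e_{w_a}\qquad\text{for } a\pi/m\le\theta\le(a+1)\pi/m .$$
Let $\mathcal M_w$ be the set of entire solutions for which $U(r\,\cdot)/M(r)\to K_w$ locally uniformly as $r\to\infty$. It carries the topology of locally uniform convergence.

**Theorem A.** *An entire solution has finitely many nodal domains if and only if it has polynomial growth.*

**Theorem B.** *Let $U\not\equiv0$ be an entire solution with $D<\infty$ nodal domains. Exactly one of the following holds.*

**(a)** *Only one component is nonzero. It is then one of the entire solutions of the classical obstacle problem listed in [Sa].*

**(b)** *Up to a rigid motion, $U=v(x_1)^+e_i+v(x_1)^-e_j$, where $i\neq j$ and, for some $\tau\in\mathbb R$,*
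$$v(t)=\tfrac{f^i}{2}\big((t-\tau^-)^+\big)^2-\tfrac{f^j}{2}(t^-)^2+\tau^+t .$$

**(c)** *Exactly three components are nonzero, and up to a rigid motion they form a member of the family of [DSS].*

**(d)** *A rotation of $U$ lies in $\mathcal M_w$ for a word of length $k\ge4$, and $D\le k\le 2D-2$. If $k\ge5$, then $M(r)/r^{k/2}$ has a finite positive limit. If $k=4$, then*
$$\frac{M(r)}{r^2\log r}\longrightarrow\kappa:=\frac{f^{w_0}+f^{w_1}+f^{w_2}+f^{w_3}}{4\pi}.$$

The next theorem describes all solutions in case (d). Write $S_\sigma U(x)=e^{-2\sigma}U(e^\sigma x)$.

**Theorem C.** *For every word $w$ of length $k\ge4$, the space $\mathcal M_w$ is homeomorphic to $\mathbb R^k$. More precisely, there are $A_0,\varepsilon>0$ and solutions $W_\xi$, indexed by*
$$\xi\in\mathcal C=[A_0,\infty)\times\{q\in\mathbb R^{k-1}:|q|\le\varepsilon\},$$
*such that $(\sigma,\xi)\mapsto S_\sigma W_\xi$ is a homeomorphism from $\mathbb R\times\partial\mathcal C$ onto $\mathcal M_w$.*

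The parameter $\xi$ consists of low Fourier coefficients on the unit circle. Translations act freely on $\mathcal M_w$, so $k-2$ parameters remain modulo rigid motions. The family $U_t^F$ is the analogue for $k=3$.

**Corollary D.**

1. *The theorem of [DSS] holds without any growth hypothesis.*
2. *If $N=3$ and the three phases are nonempty and connected, then up to a rigid motion either $U=U^F_t$, or $U\in\mathcal M_{(i,j,i,l)}$ with $\{i,j,l\}=\{1,2,3\}$. Both cases occur for every $F$.*
3. *If every phase is connected, then $M(r)=O(r^2)$ for $N\le2$, $M(r)=O(r^2\log r)$ for $N=3$, and $M(r)=O(r^{N-1})$ for $N\ge4$. These rates are attained for every $F$.*

Some finiteness hypothesis is needed. Let $f^1=f^2=f$, and solve the classical obstacle problem in $(-R,R)\times(-\frac\pi2,\frac\pi2)$ with boundary data $e^x\cos y$. The solution lies between $e^x\cos y-\frac f2(\frac{\pi^2}4-y^2)$ and $e^x\cos y$. Letting $R\to\infty$ and reflecting oddly gives a two-phase entire solution of exponential growth.

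**Sources of the methods.** From [DSS] we use the basic theory recalled in Section 2, the device of a double-valued signed function, and the theorem above, which identifies case (c). Lemma 3.1 extends the separation argument of [DSS, Lemma 3.4], and the rescaling after it is in the spirit of Wiman–Valiron theory. The case $k=4$ is an analogue at infinity of the analysis of cross singularities in [ASW]. Section 6 combines the Lyapunov–Perron method with Schwarz's alternating method.

## 2. Preliminaries

In this section we allow $f^i\ge0$. Put $\hat u^i=u^i-\sum_{j\ne i}u^j$ and $d(U,V)=\sum_i|u^i-v^i|$. A *solution* in an open set is a continuous $\Sigma$-valued map such that, for all $i$,
$$\Delta u^i=f^i\ \text{ in }\{u^i>0\},\qquad \Delta\hat u^i\le f^i\ \text{ in distributions}.\tag{2.1}$$

**(P1) Comparison** [DSS, Lemma 2.7]. If $U,V$ are solutions with forcings $F,F'$, then $\Delta d(U,V)\ge-|F-F'|$. Indeed, near a point where $u^i>v^i$ we have $d(U,V)=u^i-\hat v^i$.

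Minimizers are solutions [DSS, Lemma 2.1, Theorem 2.2]. Conversely, the components of a solution are subharmonic, hence in $H^1_{\rm loc}$. By (P1), a solution coincides in each disc with the minimizer having the same trace.

For Lipschitz data on a disc, the minimizer is continuous up to the boundary. This holds because $u^i$ lies below the harmonic extension of its data, and above both $0$ and the solution of $\Delta\zeta=f^i$ with the data of $\hat u^i$. By (P1), the Dirichlet problem is also solvable for uniform limits of Lipschitz data.

**(P2) Compactness** [DSS, Theorem 2.2]. We have $\|U\|_{C^{0,1}(B_{1/2})}\le C(\|U\|_{L^2(B_1)}+|F|)$. Locally uniform limits of solutions are solutions.

**(P3) Nondegeneracy** [DSS, Lemma 2.10]. Let $U$ be entire, with all $f^i>0$. Each nodal domain $\Omega$ satisfies $\sup_{\Omega\cap B_r}|U|\ge cr^2$ for large $r$. Since $|U|$ is subharmonic, all components of $\{|U|>t\}$, $t\ge0$, are unbounded.

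**(P4) Regular interfaces.** Let solutions $U_n$, with bounded forcings, converge uniformly near $x_0$ to $v^+e_i+v^-e_j$. Assume $i\ne j$, $v\in C^1$, $v(x_0)=0$ and $\nabla v(x_0)\ne0$. Then $U_n=v_n^+e_i+v_n^-e_j$ in a fixed neighbourhood of $x_0$ for large $n$. This is [DSS, Proposition 2.3] after rescaling. By (2.1), $\Delta v_n$ is bounded, so $v_n\to v$ in $C^{1,1/2}$.

Note also that if $v\in C^1$ and $\nabla v\ne0$ on $\{v=0\}$, then $v^+e_i+v^-e_j$ is a solution exactly when $\Delta v=f^i\chi_{\{v>0\}}-f^j\chi_{\{v<0\}}$.

**(P5) Monotonicity** [DSS, Propositions 2.12, 2.13, Lemma 3.5]. The Weiss energy
$$\Phi_U(r)=r^{-4}\int_{B_r}\big(\tfrac12|\nabla U|^2+F\cdot U\big)-r^{-5}\int_{\partial B_r}|U|^2$$
is nondecreasing. If $U$ is entire and $\liminf_{r\to\infty} M(r)/r^2<\infty$, then $U(r_n\cdot)/r_n^2$ converges to a 2-homogeneous solution for some $r_n\to\infty$.

For a nonzero solution with $F=0$, let $I(r)$ be the mean of $|U|^2$ on $\partial B_r$. Almgren's formula says that $\log I$ is convex in $\log r$, and is affine on $(0,R)$ only if $U$ is homogeneous in $B_R$.

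**(P6) Homogeneous solutions** (compare [DSS, Section 3]). Suppose a nodal sector has nonzero normal derivative along an edge. Then (2.1) forces a sector on the other side, with a different label and the same normal derivative.

For $F=0$ and degree $\lambda>0$, each nodal domain is a sector of opening $\pi/\lambda$. A nonzero solution is therefore a multiple of a rotation of some $K_w$, and $2\lambda\in\mathbb N$.

For $f^i>0$ and degree 2, the profile in a nodal domain is $f^i/4+c\cos2(\theta-\theta_0)$. The domain is thus the punctured plane or a sector of opening in $(\pi/2,\pi]$. If the opening is less than $\pi$, the normal derivative on the edges is nonzero. It follows that:

- there are at most three nodal domains;
- if there are three, they are pairwise adjacent along interfaces as in (P4), and have three different labels;
- if there are two, they are half-planes.

## 3. Finitely many nodal domains imply polynomial growth

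**Lemma 3.1.** *Let $U$ be entire with $D<\infty$ nodal domains, and let $Q$ be a closed disc or rectangle. Let $p_1,\dots,p_n\in\partial Q$ be distinct points in cyclic order. Suppose each $p_l$ can be joined to arbitrarily distant points by paths in $\{U\ne0\}$ that meet $Q$ only at their initial point. If $p_l$ and $p_{l+1}$ lie in different nodal domains for all $l<n$, then $n\le2D-1$.*

*Proof.* Suppose four of the points, in order, lie in nodal domains $\Omega,\Omega',\Omega,\Omega'$ with $\Omega\neq\Omega'$. Join the first to the third in $\Omega$, and the second to the fourth in $\Omega'$. Choose an open disc $B$ containing $Q$ and both joining paths. Extend both paths to $\partial B$ at each end, using the hypothesis. The two extended paths are disjoint.

Inside $B$, deform the joining paths, with endpoints fixed, into two arcs in $Q$ that cross exactly once. The extended paths now cross exactly once. This contradicts the homotopy invariance of the intersection number modulo 2.

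So the sequence of nodal domains has no equal neighbours and no subsequence $abab$. Such a sequence on $D$ symbols has length at most $2D-1$ [DS]. Indeed, the symbol whose first occurrence is latest occurs only once. Delete it, delete one neighbour if its two neighbours agree, and use induction. ∎

**Proposition 3.2.** *If $D<\infty$, then $U$ has polynomial growth.*

*Proof.* Suppose not. For every $n$ there is then $r=r_n\ge n$ with $M(2r)>2^nM(r)$. Let $x_n$ maximize $|U(x)|(4r-|x|)^n$ on $\overline B_{4r}$. The maximum is at least $M(2r)(2r)^n>M(r)(4r)^n$. Hence
$$|U(x_n)|>M(r)\ge cr^2,\qquad |x_n|>r.$$
Rotate so that $x_n$ lies on the positive real axis, and put
$$\rho_n=\frac{4r-|x_n|}{n}\le\frac{3r}n,\qquad U_n(z)=\frac{U(x_n+\rho_nz)}{|U(x_n)|},\qquad z=x+\mathrm iy.$$
The forcing of $U_n$ is $O(n^{-2})$. Since $\rho_n/|x_n|\to0$, maximality gives, locally uniformly,
$$|U_n(z)|\le\Big(1-\frac{x+o(1)}n\Big)^{-n}.$$
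A subsequence therefore converges to an entire solution $V$ with zero forcing, $|V|\le e^x$ and $|V(0)|=1$.

We claim that $|V|=E:=e^x|\cos y|$. The Hopf differential $\phi=\sum_i(2\partial_zv^i)^2$ is holomorphic, because $V$ is stationary under domain variations. By (P2), $|\phi|\le Ce^{2x}$. Also $\nabla|V|(0)=(1,0)$, since $|V|$ touches $e^x$ from below at $0$. Liouville's theorem gives $\phi=e^{2z}$. So $\{V=0\}$ has empty interior, and on each nodal domain $|V|=\pm e^x\cos y+\text{const}$.

On a line $\cos y=0$, the continuous function $|V|$ is locally constant wherever it is positive. It is therefore constant on that line, and the constant is $0$ because $|V|\le e^x$.

In a strip between consecutive such lines, the sets $\{E>c\}$ and $\{E<c\}$ are connected. A nodal domain in the strip is thus one of these sets, with $|V|=|E-c|$ on it. Since $|V|\to0$ as $x\to-\infty$, only the sets $\{E>c\}$ with $c\ge0$ are possible. Any two of these intersect, so the strip contains one nodal domain. As $\{V=0\}$ has empty interior, $c=0$. This proves the claim. By (2.1), adjacent strips have different labels.

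Take $Q=[-1,0]\times[0,(2D+1)\pi]$ and $p_l=(0,l\pi)$ for $1\le l\le2D$. For large $n$, the segment $[0,1]\times\{l\pi\}$ lies in $\{U_n\ne0\}$ and has the label of its strip. Moreover,
$$\max_Q|U_n|<2<|U_n(1,l\pi)|.$$
The component of $\{|U_n|>2\}$ containing $(1,l\pi)$ is unbounded and misses $Q$. Lemma 3.1, applied to $U_n$, gives $2D\le2D-1$, a contradiction. ∎

## 4. Quadratic growth

**Proposition 4.1.** *Let $U\not\equiv0$ be entire with polynomial growth and $\liminf M(r)/r^2<\infty$. Then $D\le3$, and (a), (b) or (c) holds.*

*Proof.* We may give finitely many nodal domains new labels of their own, keeping their forcing constants. The new map is still a minimizer. Indeed, merging the labels again turns any competitor into a competitor for $U$ with the same energy.

By (P3), every label of the new map appears in the homogeneous blow-down given by (P5). So (P6) gives $D\le3$. If only one label occurs in $U$, we are in case (a).

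Let $D=3$, and label the three domains separately. By (P6) and (P4), each pair meets along a regular interface. By (2.1) their original labels are distinct. The theorem of [DSS] now gives (c).

It remains to treat $D=2$ with two labels $i,j$. The function $v=u^i-u^j$ has bounded Laplacian. By (P6), $v(r_n\cdot)/r_n^2$ converges in $C^1_{\rm loc}$ to a monotone function of one variable.

Fix a direction $e$. By (P1), $|v(\cdot+te)-v|$ is subharmonic. So the positive and negative parts of this difference are subharmonic, and hence so are $(\partial_ev)^\pm$.

Suppose $\partial_ev$ changes sign, and let $x_0$ be one of its zeros. By [ACF], the quantity
$$r^{-4}\int_{B_r(x_0)}|\nabla(\partial_ev)^+|^2\int_{B_r(x_0)}|\nabla(\partial_ev)^-|^2$$
is nondecreasing, and it is eventually positive. By Caccioppoli's inequality it is at most
$$Cr^{-4}\Big(\sup_{B_{2r}(x_0)}(\partial_ev)^+\Big)^2\Big(\sup_{B_{2r}(x_0)}(\partial_ev)^-\Big)^2 .$$
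This tends to $0$ along $r_n$, a contradiction.

Thus no directional derivative changes sign, and $v$ is a monotone function of one variable. Its zero set is a point or a compact interval, and integration gives (b). ∎

## 5. Superquadratic growth

### 5.1. A three-circles lemma

Let $H(r)^2$ be the mean of $|U|^2$ on $B_r$, and put $\nu(r)=\log_2\big(H(2r)/H(r)\big)$.

Suppose first that $F=0$. Then $H(r)^2=\int_0^12tI(rt)\,dt$ is log-convex in $\log r$, so $\nu$ is nondecreasing. If $\nu(r)=\nu(2r)$, equality holds throughout
$$H(2r)^2\le\int_0^12t\sqrt{I(rt)I(4rt)}\,dt\le H(r)H(4r).$$
By (P5), $U$ is then homogeneous in $B_{4r}$, of degree $\nu(r)$.

**Lemma 5.1.** *Let $\lambda>0$ with $2\lambda\notin\mathbb N$. There is $\Lambda=\Lambda(\lambda,F)$ such that every entire solution with $H(2r)\ge\Lambda r^2$ and $\nu(r)\ge\lambda$ satisfies $\nu(2r)>\lambda$.*

*Proof.* Otherwise, normalize counterexamples so that $r=1$ and $H(2)=1$. A limit has zero forcing and satisfies $H(1)\le2^{-\lambda}$, $H(2)=1$, $H(4)\le2^\lambda$. It is therefore homogeneous of degree $\lambda$, contrary to (P6). ∎

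### 5.2. A linear problem

Fix $k\ge4$, and put $s=\log r$ and $\beta=m+\frac12$. We work with functions satisfying $\varphi(\theta+2\pi)=(-1)^k\varphi(\theta)$, and write
$$\varphi=\varphi_0+\sum_{j>0,\ j\in m+\mathbb Z}\operatorname{Im}(\varphi_je^{\mathrm ij\theta}),\qquad \varphi_j=\frac{\mathrm i}\pi\int_0^{2\pi}\varphi e^{-\mathrm ij\theta}d\theta .$$
The mean $\varphi_0$ is present only for even $k$. Let $\mathcal P$ be the span of the modes $j\le m$, with $|p|^2=\sum|p_j|^2$. The modes $j<m$ span a subspace of real dimension $k-1$, which we identify with $\mathbb R^{k-1}$.

For $u(s,\theta)$, define $c[u](s)\in\mathcal P$ by the coefficients
$$c_0=u_0,\qquad c_j=\tfrac12(u_j+u_j'/j)\quad(0<j\le m).$$

Given $L\ge1$, let $X$ be the Banach space of continuous functions on $\{s>-L\}$ with
$$\|u\|_X=\sup_se^{-\beta s}\|u(s)\|_\infty<\infty.$$
Put also $\|\gamma\|_Y=\sup_{s>-L}e^{-\beta s}\|\gamma(s)\|_{L^1(0,2\pi)}$.

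**Lemma 5.2.** *For $p\in\mathcal P$, $\psi\in L^\infty$ and $\|\gamma\|_Y<\infty$, there is exactly one $u\in X$ with*
$$u_{ss}+u_{\theta\theta}=\gamma,\qquad u(-L)=\psi\ \text{(mode by mode)},\qquad c[u](0)=p.$$
*Write it as $u=\mathsf Ep+\mathsf P\psi+\mathsf T\gamma$.*

1. *The three linear operators have norm at most some $C_L\ge1$ as maps into $X$.*
2. *There is $C_0$, depending only on $k$, with $\|\mathsf Ep(0)\|_\infty\le C_0|p|$ and $\|\mathsf P\psi(0)\|_\infty\le C_0e^{-L/2}\|\psi\|_\infty$.*
3. *Suppose $\gamma=e^{2s}g$ with $|g|\le|F|$. Put $b(s)=e^{-ms}c_m(s)$ and*
$$Z=\sum_{j<m}|p_j|+\|\psi-e^{-mL}\operatorname{Im}(p_me^{\mathrm im\theta})\|_\infty .$$
*Then, with $C=C(k,F,L)$,*
$$\big|e^{-ms}u-\operatorname{Im}(be^{\mathrm im\theta})\big|\le C(Ze^{-s}+1),\qquad b'=\frac{e^{(2-m)s}}{2m}\,g_m .\tag{5.1}$$

*Proof.* Each mode solves $u_j''-j^2u_j=\gamma_j$. The zero mode is determined by its values at $-L$ and $0$.

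For $0<j\le m$, write $u_j=c_j+d_j$. Then
$$c_j'=jc_j+\frac{\gamma_j}{2j},\qquad d_j'=-jd_j-\frac{\gamma_j}{2j}.\tag{5.2}$$
The data $c_j(0)=p_j$ and $d_j(-L)=\psi_j-c_j(-L)$ determine both functions.

For $j\ge m+1>\beta$, the only solution that is $O(e^{\beta s})$ is $\psi_je^{-j(s+L)}+z_j$, where $z_j$ is given by the Dirichlet Green function of the half-line. That kernel is bounded by $e^{-j|s-t|}/(2j)$. Hence
$$|z_j(s)|\le\frac{e^{\lambda s}}{j^2-\lambda^2}\sup_te^{-\lambda t}|\gamma_j(t)|\qquad(\lambda=2\text{ or }\beta),$$
which is summable in $j$. The terms $\psi_je^{-j(s+L)}$ sum to a Poisson integral minus finitely many modes, so their sum is bounded by $C\|\psi\|_\infty$. This proves existence, uniqueness and part 1.

At $s=0$, the coefficients of $\mathsf Ep$ are $p_0$ and $p_j(1-e^{-2jL})$. Those of $\mathsf P\psi$ are $0$ for $j=0$ and $\psi_je^{-jL}$ for $j>0$. This gives part 2.

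For part 3, subtract the harmonic function $\operatorname{Im}(p_me^{m(s+\mathrm i\theta)})$. The remaining data $p,\psi$ contribute $O(Ze^{(m-1)s})$ to $u$ and nothing to $c_m$. In $\mathsf T\gamma$, the high modes, the zero mode and all $d_j$ contribute $O(e^{2s})$. The $c_j$ with $0<j<m$ are $O(e^{ms})$. Finally, the equation for $b$ is (5.2). ∎

We always write $b=|b|e^{\mathrm im\alpha}$ with $\alpha$ continuous, so that $\operatorname{Im}(be^{\mathrm im\theta})=|b|\sin m(\theta+\alpha)$.

When $k=4$ we need one more computation. Suppose $g(s,\cdot)=(-1)^af^{w_a}$ on $(\vartheta_a,\vartheta_{a+1})$, where $\vartheta_a=a\pi/2-\alpha+O(\delta)$. On the $a$-th quadrant, $\sin2\theta$ has integral $(-1)^a$ and $\cos2\theta$ has integral $0$. Therefore $g_2=4\kappa e^{2\mathrm i\alpha}+O(\delta)$, and (5.1) gives
$$|b|'=\kappa+O(\delta),\qquad \alpha'=O(\delta/|b|).\tag{5.3}$$

### 5.3. Asymptotics

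**Proposition 5.3.** *Let $U$ be entire with polynomial growth and $M(r)/r^2\to\infty$. Then $D<\infty$ and (d) holds.*

*Proof. Step 1: all blow-downs have the same degree.* By (P2), $H(r)/r^2\to\infty$. Put $m=\limsup_{r\to\infty}\nu(r)$, so that $m\ge2$.

Let $0<\lambda<m$ with $2\lambda\notin\mathbb N$. Lemma 5.1 gives $r_0$ such that $\nu(2^lr_0)>\lambda$ for all $l\ge0$. Polynomial growth therefore forces $m<\infty$. It follows that $M(r)=O(r^{m+1/2})$.

For any $r_n\to\infty$, a subsequence of $U(r_n\cdot)/H(r_n)$ converges to a nonzero entire solution $V$ with zero forcing and $\nu_V\le m$. Each interval $[t,2t]$ contains a limit point of numbers $2^lr_0/r_n$, and $\nu_V\ge\lambda$ at such a point. By monotonicity $\nu_V\ge\lambda$ everywhere. Hence $\nu_V\equiv m$. So $k=2m$ is an integer, and $V$ is a multiple of a rotated cone $K_w$ with $k$ sectors.

*Step 2: the signed function.* By Step 1 and (P4), outside a large disc the zero set of $U$ is a $C^1$ curve that meets every circle transversally in exactly $k$ points. It thus consists of $k$ graphs $\theta=\vartheta_a(s)$, with $\vartheta_{a+k}=\vartheta_a+2\pi$. The labels of the regions between them form a word $w$.

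Put $u=(-1)^a|U|$ for $\vartheta_a\le\theta\le\vartheta_{a+1}$. Then $u\in C^1$ and
$$u_{ss}+u_{\theta\theta}=e^{2s}g,\qquad g=(-1)^af^{w_a}\text{ on }(\vartheta_a,\vartheta_{a+1}).$$
The convergence in Step 1 holds in $C^1$ for the signed functions. Hence $|c_m(s)|/M(e^s)\to1$ and, for a suitable branch of $\alpha$,
$$\vartheta_a(s)=a\pi/m-\alpha(s)+o(1).$$
After a rescaling, Lemma 5.2 applies to $u$.

*Step 3: convergence of $\alpha$.* If $k\ge5$, then (5.1) gives $b(s)=b_\infty+O(e^{(2-m)s})$. We have $b_\infty\ne0$, since otherwise $M(r)=O(r^2)$. So $\alpha$ converges and $M(r)/r^m\to|b_\infty|$.

If $k=4$, then $|b|\to\infty$. By (5.1), we may use (5.3) with $\delta=1/|b|$. Thus $|b|\sim\kappa s$ and $\alpha'=O(s^{-2})$. Again $\alpha$ converges, and $M(r)\sim\kappa r^2\log r$.

In both cases the blow-down is unique, and a rotation of $U$ lies in $\mathcal M_w$.

*Step 4: counting.* Every nodal domain is unbounded, so it contains one of the $k$ exterior regions. Hence $D\le k$. Now take $k+1$ points in cyclic order on a large circle, one in each region and the last in the first region again. Lemma 3.1 gives $k+1\le2D-1$. ∎

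Propositions 3.2, 4.1 and 5.3 prove **Theorems A and B**. The four cases are exclusive, because (a), (b), (c) have quadratic growth and one, two, three labels respectively.

Every $U\in\mathcal M_w$ satisfies the hypotheses of Proposition 5.3. It has polynomial growth because $M(2r)/M(r)\to2^m$. If $M(r)/r^2$ were bounded along a sequence, $K_w$ would be a solution with positive forcing, which is false.

## 6. Proof of Theorem C

Fix a word $w$ of length $k\ge4$, and put $h=e^{ms}\sin m\theta$. Fix $L$ so that
$$C_0e^{-L/2}\le\tfrac14,\qquad L\ge4C_0+6.$$
Constants $C$ depend only on $w$, $F$ and $L$. Further constants will be chosen in the order $B_0,\eta,\varepsilon,A_0$.

### 6.1. The interior problem and the forcing term

Let $\mu_a=(a+\frac12)\pi/m$. Call a continuous $\varphi(\theta)$ *admissible* if $(-1)^a\varphi(\mu_a)>0$ for all $a$. In that case define
$$[\varphi]=((-1)^a\varphi)^+e_{w_a}+((-1)^a\varphi)^-e_{w_{a-1}}\quad\text{on }[\mu_{a-1},\mu_a].$$
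This is a continuous $2\pi$-periodic map into $\Sigma$, and $d([\varphi],[\psi])=|\varphi-\psi|$. We apply this notation circle by circle. For example, $K_w=[h]$. This is a solution with zero forcing, since a point is removable for continuous superharmonic functions.

For admissible $\varphi$, let $U_\varphi$ be the solution in $B_1$ with boundary values $[\varphi]$. Let $\mathcal S$ be the set of $\varphi$ for which $U_\varphi=[\psi]$ on the circle $s=-L$, with $\psi$ admissible. For $\varphi\in\mathcal S$ put $\Psi(\varphi)=\psi$.

By (P1), $\Psi$ is 1-Lipschitz in the supremum norm. Extend it to a 1-Lipschitz map from all continuous functions into $L^\infty$ by McShane's formula
$$\Psi(\varphi)(\theta)=\inf_{\tilde\varphi\in\mathcal S}\big(\Psi(\tilde\varphi)(\theta)+\|\varphi-\tilde\varphi\|_\infty\big),\qquad0\le\theta<2\pi.$$
The next lemma shows in particular that $\mathcal S$ is nonempty.

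**Lemma 6.1.** *For every $\eta>0$ there is $\delta>0$ with the following property. If $A\ge1/\delta$ and $\|\varphi-A\sin m\theta\|_\infty\le\delta A$, then $\varphi\in\mathcal S$, and*
$$\|\Psi(\varphi)-Ah(-L)\|_\infty\le\|\varphi-A\sin m\theta\|_\infty+|F|.$$
*Moreover, on $\{|s+L|\le\frac12\}$ we have $U_\varphi=[\tilde u]$ with $\|\tilde u-Ah\|_{C^{1,1/2}}\le\eta A$.*

*Proof.* By (P1), $d(U_\varphi,AK_w)\le\|\varphi-A\sin m\theta\|_\infty+|F|$ in $B_1$. So $U_\varphi/A\to K_w$ uniformly as $\delta\to0$. Apply (P4) along the nodal rays in the annulus, and interior estimates elsewhere. ∎

Given $B_0>0$, let $\mathcal G$ be the set of $v(\theta)$ such that
$$\|v-B\sin m\theta\|_{C^1}\le B/4\quad\text{for some }B\ge B_0.$$
Such a $v$ is admissible. It has exactly one zero $\vartheta_a(v)$ in $[\mu_{a-1},\mu_a]$. This zero lies in the subinterval $J_a$ where $|\sin m\theta|\le\frac14$, and $|v'|\ge B_0$ on $J_a$. Hence $\vartheta_a$ is $B_0^{-1}$-Lipschitz on $\mathcal G$ for the *supremum* norm.

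Extend $\vartheta_a$ to all continuous $v$ by McShane's formula, and truncate it to $J_a$. This preserves the Lipschitz constant and the relation $\vartheta_{a+k}=\vartheta_a+2\pi$. Define
$$G(v)=(-1)^af^{w_a}\ \text{ on }(\vartheta_a(v),\vartheta_{a+1}(v)),\qquad \Gamma(u)(s)=e^{2s}G(e^{-2s}u(s)).$$
For all $u,\tilde u\in X$ we then have
$$\|\Gamma(u)\|_Y\le C,\qquad\|\Gamma(u)-\Gamma(\tilde u)\|_Y\le\frac{2k|F|}{B_0}\|u-\tilde u\|_X.$$

### 6.2. A global contraction

For $p\in\mathcal P$, define $\mathcal F_p:X\to X$ by
$$\mathcal F_p(u)=\mathsf Ep+\mathsf P\Psi(u(0))+\mathsf T\Gamma(u).$$
Put $\tau=1/(4C_L)$, and use the equivalent norm $\|u\|_*=\|u(0)\|_\infty+\tau\|u\|_X$. Lemma 5.2 gives
$$\|\mathsf Ep\|_*\le(C_0+1)|p|,\qquad\|\mathsf P\psi\|_*\le\tfrac12\|\psi\|_\infty,\qquad\|\mathsf T\gamma\|_*\le2C_L\|\gamma\|_Y.$$
Fix $B_0=8k|F|C_L/\tau$. Then $\mathcal F_p$ is a $\frac12$-contraction. It has a unique fixed point $u^{(p)}$, which is a Lipschitz function of $p$.

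Call an entire solution *tame* if it equals $[u]$ on $\{s\ge-L\}$, where $u\in X$ and $e^{-2s}u(s)\in\mathcal G$ for every $s\ge-L$.

**Lemma 6.2.** *A tame solution satisfies $u=u^{(p)}$ with $p=c[u](0)$. In particular, it is determined by $p$.*

*Proof.* Only two labels occur in each wedge $\mu_{a-1}<\theta<\mu_a$, and the zeros are simple. So (2.1) gives $u_{ss}+u_{\theta\theta}=\Gamma(u)$. Also $u(0)\in\mathcal S$ and $\Psi(u(0))=u(-L)$. By the uniqueness in Lemma 5.2, $\mathcal F_p(u)=u$. Finally, $u(0)$ determines the solution in $B_1$ by (P1). ∎

### 6.3. The fixed points are solutions

For $\xi=(A,q)\in\mathcal C$, put $p(\xi)=A(\sin m\theta+q)$, where $q$ consists of modes $j<m$. Let $u=u^{(p(\xi))}$. Then $b(0)=A$, and we take $\alpha(0)=0$. Put $A(s)=e^{(m-2)s}|b(s)|$.

**Lemma 6.3.** *If $\varepsilon$ is small and $A_0$ is large, then for each $\xi\in\mathcal C$ there is a tame solution $U_\xi$ equal to $[u]$ on $\{s\ge-L\}$. For $s\ge-L$,*
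$$\begin{gathered}\|e^{-ms}u(s)-\operatorname{Im}(be^{\mathrm im\theta})\|_{C^1}\le\frac{|b|}{10},\qquad|\alpha|\le\frac CA,\\ \frac A2\le|b|\le A+C(1+|s|).\end{gathered}\tag{6.1}$$
*As $s\to\infty$, $\alpha(s)$ converges to a limit $\alpha_\xi$, uniformly in $\xi$. Also $A'(s)\ge c_*$ for $s\ge0$, where $c_*>0$ is independent of $\xi$.*

*Proof.* Since $Ah=\mathsf E(A\sin m\theta)+\mathsf P(Ah(-L))$, we have
$$\mathcal F_p(Ah)-Ah=\mathsf E(Aq)+\mathsf P\big(\Psi(A\sin m\theta)-Ah(-L)\big)+\mathsf T\Gamma(Ah).$$
By Lemma 6.1, the right side has $\|\cdot\|_*$-norm at most $(C_0+1)A|q|+C$. The contraction property bounds $\|u-Ah\|_*$ by twice this amount. With $\psi=\Psi(u(0))$, we obtain
$$\|u(0)-A\sin m\theta\|_\infty,\ \ \|\psi-Ah(-L)\|_\infty\ \le\ 2(C_0+1)A|q|+C.\tag{6.2}$$

Given $\eta$, take $\varepsilon$ small and $A_0$ large, so that Lemma 6.1 applies to $u(0)$. Then $u(0)\in\mathcal S$ and $\|\psi-Ah(-L)\|_{C^{1,1/2}}\le\eta A$. By (5.1),
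$$|e^{-ms}u-\operatorname{Im}(be^{\mathrm im\theta})|\le C(\varepsilon Ae^{-s}+1),\qquad|b'|\le Ce^{(2-m)s}.\tag{6.3}$$

Fix $s_0\ge-L$. On $\{|s-s_0|<1,\ s>-L\}$, apply the interior and boundary $C^{1,1/2}$ estimates for Poisson's equation to $u-\operatorname{Im}(b(s_0)e^{m(s+\mathrm i\theta)})$. This gives
$$\|e^{-ms_0}u(s_0)-\operatorname{Im}(b(s_0)e^{\mathrm im\theta})\|_{C^1}\le C(\eta A+\varepsilon A+1)\le\frac A{20},$$
where the last inequality fixes $\eta$ and further restricts $\varepsilon$ and $A_0$. We also require $e^{-(m-2)L}A_0\ge4B_0$. There is then $\alpha_0=\alpha_0(k)>0$ such that
$$|b(s)|\ge A/2\ \text{ and }\ |\alpha(s)|\le\alpha_0\quad\Longrightarrow\quad e^{-2s}u(s)\in\mathcal G.\tag{6.4}$$

*Case $k\ge5$.* By (6.3), $|b-A|\le C$, and $b$ converges at a uniform exponential rate. Also $A'(s)=(m-2)A(s)+O(1)\ge1$ for $s\ge0$. All the stated estimates follow.

*Case $k=4$.* On $[-L,0]$ we have $|b-A|\le C$. Let $[0,s^*)$ be the maximal interval on which $|b|>A/2$ and $|\alpha|<\alpha_0$. On it, (6.4) shows that $G$ jumps exactly at the zeros of $u$. By (6.3), we may use (5.3) with
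$$\delta(s)=\frac{\varepsilon Ae^{-s}+1}{|b(s)|}\le2\varepsilon e^{-s}+\frac1{|b(s)|}.$$
For small $\varepsilon$ and large $A_0$, this gives $|b|'\ge\kappa/2$. Consequently
$$|\alpha'|\le\frac{C\varepsilon e^{-s}}A+\frac C{(A+\kappa s/2)^2}.$$
The integral of the right side over $(0,\infty)$ is at most $C/A$, and its tails tend to $0$ uniformly in $\xi$. Thus $s^*=\infty$, and the stated estimates follow.

In both cases, (6.4) applies for all $s\ge-L$. So $[u]$ is a solution on $\{s>-L\}$. It agrees with $U_{u(0)}$ on the circles $s=-L$ and $s=0$, and hence between them by (P1). The two glue to a tame entire solution. ∎

Write $R_\alpha U(r,\theta)=U(r,\theta-\alpha)$, and define
$$W_\xi=R_{\alpha_\xi}U_\xi.$$
Since $A(s)\to\infty$, the proof of Proposition 5.3 shows that $W_\xi\in\mathcal M_w$.

The map $\xi\mapsto W_\xi$ is continuous. Indeed, $U_\xi$ and each $b(s)$ depend continuously on $\xi$, and $\alpha(s)\to\alpha_\xi$ uniformly.

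The map is also injective. The coefficient $c_m(0)$ of the signed function of $W_\xi$ is $Ae^{-\mathrm im\alpha_\xi}$. It determines the small angle $\alpha_\xi$, hence $U_\xi$, and hence $\xi$.

### 6.4. The action of scaling

**Lemma 6.4.** *If $A_0$ is large enough, then for every $\xi\in\mathcal C$ and $\sigma>0$ we have $S_\sigma W_\xi=W_{\xi(\sigma)}$, where $\xi(\sigma)=(A(\sigma),q(\sigma))$ lies in the interior of $\mathcal C$. If $\xi$ is interior, this also holds for small negative $\sigma$.*

*Proof.* The solution $R_{\alpha(\sigma)}S_\sigma U_\xi$ has signed function $e^{-2\sigma}u(s+\sigma,\theta-\alpha(\sigma))$. By (6.1), for $\sigma\ge0$ it satisfies the condition defining $\mathcal G$ with relative error at most $\frac1{10}+C/A\le\frac15$ and amplitude at least $2B_0$. So it is tame.

By Lemma 6.1, $u$ extends as a $C^1$ signed function across $s=-L$. The strict margins therefore give tameness for small negative $\sigma$ as well.

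The data of this solution are $A(\sigma)(\sin m\theta+q(\sigma))$, where $q(\sigma)$ is continuous and
$$A(\sigma)|q(\sigma)|=Z(\sigma):=e^{-2\sigma}\Big(\sum_{j<m}|c_j(\sigma)|^2\Big)^{1/2}.$$
Whenever $\xi(\sigma)\in\mathcal C$, Lemma 6.2 identifies the solution with $U_{\xi(\sigma)}$. Rotating gives $S_\sigma W_\xi=W_{\xi(\sigma)}$.

We know that $A'\ge c_*$. It remains to show that $|q|'<0$ whenever $\xi(\sigma)\in\mathcal C$ and $|q(\sigma)|=\varepsilon$. By the identification just made, we may take $\sigma=0$.

For even $k$, we have $|u_0''|\le C$ on $[-L,0]$. By (6.2) and the choice of $L$,
$$|u_0'(0)|\le\frac{|u_0(0)|+|u_0(-L)|}L+C\le\frac{2C_0+3}LZ+C\le\frac Z2+C.$$
For odd $k$ there is no zero mode. In either case, (5.2) gives at $\sigma=0$
$$Z'\le(m-3)Z+\frac Z2+C,\qquad A'\ge(m-2)A-C.$$
Hence $|q|'\le-\frac12|q|+C/A$. This is negative when $|q|=\varepsilon$, provided $A_0>2C/\varepsilon$. ∎

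### 6.5. The parametrization is bijective

Let $U\in\mathcal M_w$. Call $\sigma$ *good* if $S_\sigma U=W_\xi$ for some $\xi=\xi(\sigma)\in\mathcal C$.

By (P4), $U=[u]$ for large $s$, and $u(s+\sigma,\theta)/M(e^\sigma)\to h$ in $C^1_{\rm loc}$ as $\sigma\to\infty$. We also know that $M(r)=O(r^\beta)$ and $M(r)/r^2\to\infty$. So for large $\sigma$, a small rotation of $S_\sigma U$ is tame and has data $p(\xi)$ with $\xi\in\mathcal C$. By Lemma 6.2, all large $\sigma$ are good.

By Lemma 6.4, the good values form an interval. It is bounded below, because $A\ge A_0$ and $A'\ge c_*$ on it. Let $\sigma_0$ be its infimum. As $\sigma\downarrow\sigma_0$, the point $\xi(\sigma)$ stays bounded. By the continuity of $\xi\mapsto W_\xi$, the value $\sigma_0$ is good.

By Lemma 6.4, $\xi(\sigma_0)\in\partial\mathcal C$, while $\xi(\sigma)$ is interior for $\sigma>\sigma_0$. Thus exactly one rescaling of $U$ equals some $W_\xi$ with $\xi\in\partial\mathcal C$. The map in Theorem C is therefore a continuous bijection.

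### 6.6. The inverse is continuous

Let $U_n\to U$ in $\mathcal M_w$, and write $S_{\sigma_n}U_n=W_{\xi_n}$ with $\xi_n=(A_n,q_n)\in\partial\mathcal C$. It suffices to show that $(\sigma_n,\xi_n)$ is bounded.

If $\sigma_n\le\bar\sigma$ for all $n$, then Lemmas 6.3 and 6.4 give
$$A_n+c_*(\bar\sigma-\sigma_n)\le2\max_{\partial B_1}|S_{\bar\sigma}U_n|.$$
The right side is bounded, and we are done. So suppose that $\sigma_n\to\infty$ along a subsequence.

Put $T(r)=r^{-5}\int_{\partial B_r}|U|^2$. Integration by parts in each phase gives
$$4\Phi_U(r)=rT'(r)+2r^{-4}\int_{B_r}F\cdot U.$$
Both $T$ and the last term tend to infinity. Since $T'\ge0$ at arbitrarily large radii, monotonicity gives $\Phi_U(r)\to\infty$.

For fixed $R$ we have $\liminf_n\Phi_{U_n}(R)\ge\Phi_U(R)$. By (P2), $\Phi_{U_n}(r)\le C(1+H_{U_n}(2r)^2/r^4)$. Monotonicity of $\Phi_{U_n}$ now shows that for every $\Lambda$ there is $R$ with
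$$H_{U_n}(2r)\ge\Lambda r^2\qquad\text{for all }r\ge R\text{ and all large }n.\tag{6.5}$$
Since $H_{W_{\xi_n}}(1)\le2A_n$, it follows that $A_n\to\infty$. Hence $|q_n|=\varepsilon$ for large $n$.

Fix $0<\lambda<m$ with $2\lambda\notin\mathbb N$. For large $R$ we have $\nu_U>\lambda$ on $[R,2R]$, and the same holds for $U_n$ when $n$ is large. By (6.5) and Lemma 5.1, $\nu_{U_n}>\lambda$ on $[R,\infty)$.

By (6.1), a subsequence of $U_{\xi_n}/A_n$ converges to a nonzero entire solution $V$ with zero forcing and $|V|\le2r^m$ for $r\ge1$. The previous paragraph gives $\nu_V\ge m$. Monotonicity and the growth bound give $\nu_V\le m$. So $V$ is homogeneous of degree $m$.

Near $s=0$, the signed functions of $U_{\xi_n}/A_n$ therefore converge in $C^1$ to a harmonic function of the form $e^{ms}\phi(\theta)$. Such a function has only the mode $m$, so $q_n\to0$. This contradicts $|q_n|=\varepsilon$.

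Finally, $\partial\mathcal C$ is a closed $(k-1)$-ball with a half-infinite collar attached, so it is homeomorphic to $\mathbb R^{k-1}$. This proves **Theorem C**. ∎

## 7. Proof of Corollary D

Part 1 follows from Theorem A and the theorem of [DSS].

If all phases are connected, then $D\le N$, and the upper bounds in part 3 follow from Theorem B. If $D=N=3$, case (d) forces $k=4$, and all three labels occur in $w$. So $w=(i,j,i,l)$ up to a cyclic shift. This gives the alternative in part 2.

For $N\le2$, quadratic growth is attained in cases (a) and (b). For $N\ge3$, it remains to find a solution with connected phases in $\mathcal M_w$, where
$$w=(1,2,1,3,\dots,1,N),\qquad m=N-1,$$
and $w_a=1$ for even $a$.

Fix a small $t$ with $0<t<\min(\varepsilon,e^{-mL})$. Here $h=\operatorname{Im}z^m$ is a harmonic polynomial. The set $\{h+t<0\}$ has one component in each odd sector, and these components have disjoint closures. Define $V=(h+t)e_1$ where $h+t\ge0$, and $V=|h+t|e_{w_a}$ on the component in the $a$-th sector. Then $V$ is a solution with zero forcing.

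Take $\xi=(A,q)$ with $q\equiv t$, and put $u^\circ=A(h+t)$. Then $c[u^\circ](0)=p(\xi)$. For large $A$, Lemma 6.1 gives $u^\circ(0)\in\mathcal S$. Comparison with $AV$ by (P1) gives $\|\Psi(u^\circ(0))-u^\circ(-L)\|_\infty\le C$. Hence
$$\|u^{(p)}-u^\circ\|_*\le2\|\mathcal F_p(u^\circ)-u^\circ\|_*\le C.$$
By (P1) again, $d(U_\xi,AV)\le C$ in $B_1$.

For large $A$, the first component of $U_\xi$ is therefore positive on every ray $\theta=\mu_a$ with $a$ even, including the origin. Every nodal domain contains one of the exterior regions. So the first phase is connected, and so are the others, whose labels occur once in $w$. By Theorem B, this solution has the stated growth. ∎
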